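\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\br}{\overline}
\newcommand{\sph}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\md}{Mod}

\begin{document}
\title[Uniformization by disk packings]{A short proof of the uniformization of planar packings by disk packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ntalampekos states that a packing of the sphere by Jordan regions with square-summable diameters is the image of a disk packing under a packing-conformal map. We give a short proof. The Koebe maps of the finite subpackings, extended radially over the disks, are homeomorphisms of the sphere. One length--area estimate shows that a subsequence of them converges uniformly, and the limit is the required map. Applied to the inverse maps, the same estimate shows that the limit is a homeomorphism when the packing is cofat.
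\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Koebe asked whether every domain in the Riemann sphere $\sph$ can be mapped conformally onto a domain bounded by circles and points, and he settled the finitely connected case \cite{Koe}. He and Schramm \cite{HS} treated countably connected domains. Schramm \cite{Sch} introduced transboundary extremal length and used it to treat cofat domains. A solution of the general problem was recently announced in \cite{Ope}; it plays no role here.

The same question can be asked for Sierpi\'nski carpets, which have no interior. Bonk \cite{Bon} mapped carpets with uniform geometry quasisymmetrically onto round carpets. Ntalampekos \cite{Nta} found a weaker notion of conformality for which it is enough that the diameters of the holes be square-summable. This covers the carpets of conformal loop ensembles, by unpublished work of Rohde and Werness and by \cite{DM}. The purpose of this paper is to give a short proof of his theorem.

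A \textit{Sierpi\'nski packing} is a sequence of disjoint, non-separating continua $q_i\subset\sph$, its \textit{peripheral continua}, whose diameters tend to $0$. We refer to it by its residual set $Y=\sph\setminus\bigcup_i q_i$. It is \textit{round} if each $q_i$ is a closed disk or a point. Cofat packings are defined in Section \ref{section:notation}. We write $\sigma$ and $\Sigma$ for spherical distance and area. A map is \textit{monotone} if its fibers are continua.

\begin{theorem}[{\cite[Theorem 1.1]{Nta}}]\label{theorem:main}
Let $Y=\sph\setminus\bigcup_{i\in\N}q_i$ be a Sierpi\'nski packing. Suppose that each $q_i$ is a closed Jordan region or a point, and that $\sum_i\diam(q_i)^2<\infty$. Then one can find
\begin{enumerate}[label=\upshape(\Alph*)]
\item\label{A} a round Sierpi\'nski packing $X=\sph\setminus\bigcup_{i\in\N}p_i$ in which $p_i$ is a point exactly when $q_i$ is a point,
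\item\label{B} a continuous monotone surjection $H\colon\sph\to\sph$ with $H^{-1}(\inter q_i)=\inter p_i$ for all $i$, and
\item a Borel function $\rho\geq0$ in $L^2(\sph)$,
\end{enumerate}
such that every curve $\gamma\colon[a,b]\to\sph$ outside a family of $2$-modulus zero satisfies
\begin{equation}\label{eq:gradient}
\sigma(H(\gamma(a)),H(\gamma(b)))\leq\int_\gamma\rho\,ds+\sum_{i:\,p_i\cap|\gamma|\neq\emptyset}\diam(q_i),
\end{equation}
and every Borel set $E\subset\sph$ satisfies
\begin{equation}\label{eq:conformal}
\int_{H^{-1}(E)}\rho^2\,d\Sigma\leq\Sigma(E\cap Y).
\end{equation}
If $Y$ is cofat, then $H$ can be chosen to be a homeomorphism.
\end{theorem}

Like \cite{Sch,Bon,Nta}, we start from conformal maps of finitely connected circle domains onto the domains $\sph\setminus(q_1\cup\dots\cup q_n)$. The proof in \cite{Nta} first shows that the disks neither degenerate nor collide, by comparing a lower bound for transboundary modulus with an upper bound of Bonk. It then takes a limit of set functions between the quotient spheres in which all peripheral continua are collapsed. Finally, it lifts that limit to $\sph$ by means of an extension theory for cell-like maps. The cofat case requires a further argument.

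We avoid these steps by extending the conformal maps to homeomorphisms $H_n$ of $\sph$ at the outset and proving that they are equicontinuous. Suitable small circles around a point $x$ have short images, apart from the portions inside disks that have a non-degenerate limit containing $x$. There is at most one such disk, since two of them would force two of the sets $q_i$ to touch. As the disk is round, what is left of the circle is a single arc, and an arc with small image can only cut off a set with small image. Once the limit $H$ exists, the identity $H(p_i)=q_i$ shows that the disks have neither degenerated nor collided. The radial form of the extension gives the condition on interiors in \ref{B}.

The individual tools are known. The equicontinuity argument is a transboundary form of the classical length--area proof of the theorems of Carath\'eodory and Rad\'o \cite[Chapter 2]{Pom}. Lemma \ref{lemma:length_area} goes back to Schramm \cite{Sch}, and a version of it is \cite[Lemma 6.4]{Nta}. The closest precedent for our strategy appears to be the work of Luo and Wu \cite{LW} on the Weyl problem. They prove equicontinuity of conformal maps of finitely connected circle domains by transboundary methods, and they also extend these maps radially. Section \ref{section:regularity} is a shortened form of \cite[Section 4.3]{Nta} and relies on the same ideas of Fuglede \cite{Fug} and Bojarski \cite{Boj}. No result of \cite{Nta} or \cite{LW} is used.

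The proof of Theorem \ref{theorem:main} ends in Section \ref{section:cofat}. In Section \ref{section:general} we show that the method also gives \cite[Theorem 1.3]{Nta}, in which the $q_i$ are arbitrary non-separating continua.

\section{Preliminaries}

\subsection{Notation and terminology}\label{section:notation}
All metric notions refer to the geodesic distance $\sigma$ on the unit sphere. We write $B(x,r)$ and $S(x,r)$ for open disks and circles, $\D$ for the unit disk of the plane, and
$$A(x,r)=\{y\in\sph: r\leq\sigma(x,y)\leq 2r\}.$$
A closed disk may be a point. A disk of radius $r\leq\pi$ has area between $4r^2/\pi$ and $\pi r^2$. Convergence of compact sets is in the Hausdorff sense.

A compact set $K$ is \textit{$\tau$-fat} if $\Sigma(K\cap B(y,r))\geq\tau r^2$ whenever $y\in K$ and $K\not\subset B(y,r)$. If $K$ is a closed disk, then such an intersection contains a disk of radius $r/2$, so closed disks are $(1/\pi)$-fat. A packing is \textit{cofat} if its peripheral continua are all $\tau$-fat for the same $\tau>0$.

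\subsection{Topological preliminaries}
We use the following classical facts.
\begin{enumerate}[label=\upshape(F\arabic*)]
\item\label{koebe} (Koebe, Carath\'eodory \cite[Chapter 15]{Con}) Let $q_1,\dots,q_n$ be disjoint closed Jordan regions or points. There are disjoint closed disks $p_1,\dots,p_n$ and a conformal map of $\sph\setminus\bigcup p_i$ onto $\sph\setminus\bigcup q_i$ that extends to a homeomorphism of the closures and takes $\partial p_i$ onto $\partial q_i$.
\item\label{schoenflies} (Schoenflies \cite[Chapter 2]{Pom}) Every closed Jordan region is the image of $\br\D$ under a homeomorphism of $\sph$.
\item\label{newman} (\cite[Chapter V, Theorem 14.3]{New}) If a closed subset of the plane or the sphere separates two points, then one of its components separates them.
\item\label{sierpinski} (Sierpi\'nski \cite{Sie}) A continuum has no countable partition into two or more non-empty closed sets.
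\end{enumerate}

\begin{lemma}[Small separating sets]\label{lemma:separation}
Let $U$ be $\sph$ or the complement of a closed Jordan region. For each $\eps>0$ there is $\eta>0$ with the following property. Let $a,b\in U$ and $V,Z\subset U$, where $\sigma(a,b)>\eps$ and $\diam Z<\eta$. If every path in $U$ from $V$ to $\{a,b\}$ meets $Z$, then $\diam V\leq\eps$. When $U$ is $\sph$ or a disk, one can take $\eta=\eps/2$.
\end{lemma}

\begin{proof}
It suffices to find a closed set $D\supset Z$ such that $\diam D\leq\eps$ and $U\setminus D$ is connected. Indeed, the domain $U\setminus D$ then contains $a$ or $b$, so it misses $V$.

If $U$ is $\sph$ or a disk, let $D$ be a closed disk of radius $\eps/2$; note that the intersection of two open disks is connected. In general, \ref{schoenflies} gives a homeomorphism $\phi$ of $\sph$ that maps a disk onto $U$. Let $D$ be the image of a small closed disk containing $\phi^{-1}(Z)$. The uniform continuity of $\phi$ and $\phi^{-1}$ provides $\eta$.
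\end{proof}

\begin{lemma}[Monotone limits]\label{lemma:monotone}
Let $h_n\colon\sph\to\sph$ be continuous surjections under which preimages of closed disks are connected. If $h_n\to h$ uniformly, then $h$ is surjective and monotone.
\end{lemma}

\begin{proof}
For $w\in\sph$ and $\eps_n=\max\sigma(h_n,h)$ we have
$$h^{-1}(w)\subset h_n^{-1}(\br B(w,\eps_n))\subset h^{-1}(\br B(w,2\eps_n)).$$
A subsequence of the middle sets converges to a non-empty continuum, and the inclusions show that this continuum is $h^{-1}(w)$.
\end{proof}

\subsection{Modulus}
The trace of a curve $\gamma$ is denoted by $|\gamma|$. The modulus $\md_2\Gamma$ of a curve family is the infimum of $\int g^2\,d\Sigma$ over Borel functions $g\geq0$ with $\int_\gamma g\,ds\geq1$ for all rectifiable $\gamma\in\Gamma$. It is countably subadditive. \textit{Almost every} curve means every curve outside a family of modulus zero. In particular, almost every curve is rectifiable.

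\begin{lemma}[Fuglede]\label{lemma:fuglede}
Let $f_n,f\geq0$ be Borel functions with $f_n\to f$ weakly in $L^2(\sph)$. Then $\liminf_n\int_\gamma f_n\,ds\leq\int_\gamma f\,ds<\infty$ for almost every curve $\gamma$.
\end{lemma}

\begin{proof}
By Mazur's lemma there are convex combinations $g_k$ of the functions $f_n$, $n\geq k$, with $\|g_k-f\|_2\leq2^{-k}$. The function $g=f+\sum_k|g_k-f|$ lies in $L^2$. Testing with small multiples of $g$ shows that $\int_\gamma g\,ds<\infty$ for almost every $\gamma$. For such a curve, $\inf_{n\geq k}\int_\gamma f_n\,ds\leq\int_\gamma g_k\,ds\to\int_\gamma f\,ds$.
\end{proof}

\section{Transboundary length estimates}

In this section $K_1,\dots,K_n$ are disjoint continua and $F$ is a homeomorphism of $\sph$ that is conformal on $\Omega=\sph\setminus\bigcup K_i$. Let $\lambda_i=\diam F(K_i)$. Let $\rho_F$ be the norm of the spherical derivative of $F$ on $\Omega$, and $0$ elsewhere. Thus $\int_E\rho_F^2\,d\Sigma=\Sigma(F(E\cap\Omega))$ for Borel sets $E$.

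\begin{lemma}\label{lemma:length}
Every rectifiable curve $\gamma\colon[a,b]\to\sph$ satisfies
$$\sigma(F(\gamma(a)),F(\gamma(b)))\leq\int_\gamma\rho_F\,ds+\sum_{i:\,K_i\cap|\gamma|\neq\emptyset}\lambda_i.$$
\end{lemma}

\begin{proof}
The range of $u(t)=\sigma(F(\gamma(a)),F(\gamma(t)))$ contains $[0,u(b)]$. The set $u(\gamma^{-1}(\Omega))$ has measure at most $\int_\gamma\rho_F\,ds$, and $u(\gamma^{-1}(K_i))$ has diameter at most $\lambda_i$.
\end{proof}

\begin{lemma}[Length--area estimate]\label{lemma:length_area}
Suppose that the sets $K_i$ are $\tau$-fat. Let $x\in\sph$, $0<r<1$, and let $J$ be a set of indices. Put $A=A(x,r)$ and
$$e=\int_A\rho_F^2\,d\Sigma+\sum_{i\notin J:\,K_i\cap A\neq\emptyset}\lambda_i^2.$$
Then there is $t\in[r,2r]$ such that $\diam F(\alpha)\leq c(\tau)\sqrt e$ for every connected subset $\alpha$ of $S(x,t)\setminus\bigcup_{j\in J}K_j$.
\end{lemma}

\begin{proof}
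By Lemma \ref{lemma:length}, $\diam F(\alpha)$ is at most
$$\ell(t)=\int_{S(x,t)}\rho_F\,ds+\sum_{i\notin J:\,K_i\cap S(x,t)\neq\emptyset}\lambda_i.$$
The radii $t\in[r,2r]$ for which $S(x,t)$ meets $K_i$ form an interval, of length $s_i$ say. If $s_i>0$, choose $y\in K_i$ so that $\sigma(x,y)$ is the midpoint of this interval. The disk $B(y,s_i/2)$ lies in $A$ and does not contain $K_i$, so $\tau s_i^2/4\leq\Sigma(K_i\cap A)$. Hence $\sum_is_i^2\leq4\Sigma(A)/\tau$. Since $\Sigma(A)\leq4\pi r^2$, the Cauchy--Schwarz inequality gives
$$\int_r^{2r}\ell(t)\,dt=\int_A\rho_F\,d\Sigma+\sum_{i\notin J}\lambda_is_i\leq\sqrt e\,\Big(\Sigma(A)+\sum_is_i^2\Big)^{1/2}\leq c(\tau)\,r\sqrt e.$$
Choose $t$ so that $\ell(t)$ does not exceed its average.
\end{proof}

\section{Uniformization of Sierpi\'nski packings}

Let $Y$ be as in Theorem \ref{theorem:main}, and put $d_i=\diam q_i$. In this section we prove all assertions of the theorem except the last.

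\subsection{The approximating homeomorphisms}\label{section:setup}
The set $Y$ is infinite by \ref{sierpinski}. Fix distinct points $a_1,a_2,a_3\in Y$, and let $\eps_0$ be the least distance between two of them. By \ref{koebe} there are disjoint closed disks $p_{1,n},\dots,p_{n,n}$ and a conformal map $H_n$ of their complement onto $Y_n=\sph\setminus\bigcup_{i\leq n}q_i$ that takes $\partial p_{i,n}$ homeomorphically onto $\partial q_i$. After precomposing with a M\"obius transformation, we may assume that $H_n$ fixes $a_1,a_2,a_3$.

For each non-degenerate $q_i$, fix a homeomorphism $\phi_i$ of $\sph$ with $\phi_i(\br\D)=q_i$. Write $p_{i,n}=T_{i,n}(\br\D)$, where $T_{i,n}$ is a dilation $z\mapsto sz$ followed by a rotation of the sphere. The map
$$G_{i,n}=\phi_i^{-1}\circ H_n\circ T_{i,n}$$
restricts to a homeomorphism of $\partial\D$. We extend $H_n$ over $p_{i,n}$ by requiring that
\begin{equation}\label{eq:radial}
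G_{i,n}(t\zeta)=t\,G_{i,n}(\zeta),\qquad 0\leq t\leq1,\quad\zeta\in\partial\D.
\end{equation}
Now $H_n$ is a homeomorphism of $\sph$ with $H_n(p_{i,n})=q_i$ for $i\leq n$. The function $\rho_n=\rho_{H_n}$ satisfies $\int\rho_n^2\,d\Sigma\leq4\pi$.

The disks $p_{i,n}$ omit $a_1$ and $a_2$, so the dilation factors are bounded above. We pass to a diagonal subsequence, still indexed by $n$, along which the following hold.
\begin{itemize}
\item For each $i$, the disks $p_{i,n}$ converge to a closed disk $p_i\neq\sph$. If $p_i$ is non-degenerate, then $T_{i,n}$ converges uniformly to a M\"obius transformation $T_i$.
\item The functions $\rho_n$ converge weakly in $L^2$ to a Borel function $\rho\geq0$.
\item The measures $\rho_n^2\,d\Sigma$ converge weakly to a finite measure $\mu$.
\end{itemize}
At this stage we know only that the disks $p_i$ have disjoint interiors.

\subsection{Existence of the limiting map}
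For $x\in\sph$, let $J(x)$ be the set of indices $j$ such that $p_j$ is non-degenerate and contains $x$.

\begin{lemma}[Short circles]\label{lemma:circles}
Let $x\in\sph$. The set $J(x)$ has at most one element. Put $P_n=p_{j,n}$ if $J(x)=\{j\}$, and $P_n=\emptyset$ if $J(x)=\emptyset$. Given $\eta>0$, the following holds for every sufficiently small $r>0$: for all large $n$ there is $t\in[r,2r]$ with
$$\diam H_n(S(x,t)\setminus P_n)<\eta.$$
\end{lemma}

\begin{proof}
Three disks with disjoint interiors cannot share a point unless one is degenerate, so $J=J(x)$ has at most two elements. Let $e_n(r)$ be the quantity $e$ of Lemma \ref{lemma:length_area} for $F=H_n$, $K_i=p_{i,n}$, and this set $J$. Since $A(x,r)$ is closed and $\sum d_i^2<\infty$,
$$\limsup_{n\to\infty}e_n(r)\leq\mu(A(x,r))+\sum_{i\notin J:\,p_i\cap A(x,r)\neq\emptyset}d_i^2.$$
Both terms tend to $0$ with $r$. For the first, note that the sets $\br B(x,2r)\setminus\{x\}$ decrease to the empty set. For the second, each $p_i$ with $i\notin J$ either equals $\{x\}$ or omits $x$. It therefore misses $A(x,r)$ for small $r$, and dominated convergence applies.

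Thus, for small $r$ and large $n$, Lemma \ref{lemma:length_area} gives a circle $S=S(x,t)$ such that $\diam H_n(\alpha)<\eta$ for each connected set $\alpha\subset S\setminus\bigcup_{j\in J}p_{j,n}$.

Suppose that $J=\{j,k\}$ with $j\neq k$. For small $r$ and large $n$, both $p_{j,n}$ and $p_{k,n}$ meet $S$. Some arc $\alpha$ as above then has an endpoint in each of them, so $\dist(q_j,q_k)\leq\eta$. This is false for small $\eta$. Hence $J$ has at most one element. Finally, $S\setminus P_n$ is connected because $P_n$ is a disk or is empty.
\end{proof}

\begin{lemma}[Equicontinuity]\label{lemma:equicontinuity}
The sequence $H_n$ is equicontinuous at each point of $\sph$.
\end{lemma}

\begin{proof}
Fix $x\in\sph$ and $0<\eps<\eps_0$. We first find $r>0$ such that
\begin{equation}\label{eq:outside}
\diam H_n(B(x,r)\setminus\inter P_n)\leq\eps\quad\text{for all large }n.
\end{equation}
The set $U=H_n(\sph\setminus P_n)$ is $\sph$ or $\sph\setminus q_j$, and does not depend on $n$. Take $\eta$ from Lemma \ref{lemma:separation}, and then take $r<\eps_0/4$ and $t$ from Lemma \ref{lemma:circles}. Two of the points $a_k$ lie outside $\br B(x,2r)$. Every path in $\sph\setminus P_n$ from $B(x,r)$ to one of them meets $S(x,t)$. Since $H_n$ fixes these points, Lemma \ref{lemma:separation} applies to
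$$V=H_n(B(x,r)\setminus P_n)\quad\text{and}\quad Z=H_n(S(x,t)\setminus P_n).$$
So $\diam V\leq\eps$, and \eqref{eq:outside} follows by continuity.

If $J(x)=\emptyset$, then \eqref{eq:outside} is the desired conclusion. It remains to consider the points of a non-degenerate disk $p_j$. Apply \eqref{eq:outside} at the points of $\partial p_j$ and recall that $T_{j,n}\to T_j$. We find that the restrictions of $G_{j,n}$ to $\sph\setminus\D$ are equicontinuous at each point of $\partial\D$. By \eqref{eq:radial}, the restrictions to $\br\D$ are then equicontinuous too. Hence the maps $G_{j,n}\colon\sph\to\sph$ are equicontinuous at each point of $\br\D$. It follows that the maps $H_n=\phi_j\circ G_{j,n}\circ T_{j,n}^{-1}$ are equicontinuous at each point of $p_j$.
\end{proof}

By the Arzel\`a--Ascoli theorem we may pass to a further subsequence and assume that $H_n$ converges uniformly to a continuous map $H\colon\sph\to\sph$.

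\begin{lemma}[Topological properties]\label{lemma:topology}
The disks $p_i$ and the map $H$ satisfy \ref{A} and \ref{B}.
\end{lemma}

\begin{proof}
Letting $n\to\infty$ in $H_n(p_{i,n})=q_i$ gives $H(p_i)=q_i$. So the disks $p_i$ are disjoint, and $p_i$ is non-degenerate whenever $q_i$ is. If $q_i$ is a point, then so are all $p_{i,n}$ and hence $p_i$. The areas of the disks are summable, so their diameters tend to $0$. This proves \ref{A}.

The map $H$ is surjective and monotone by Lemma \ref{lemma:monotone}. If $q_i$ is non-degenerate, then $G_i=\phi_i^{-1}\circ H\circ T_i$ is the limit of the maps $G_{i,n}$. Therefore it maps $\partial\D$ into $\partial\D$, maps $\sph\setminus\D$ into itself, and satisfies \eqref{eq:radial}. Thus $G_i^{-1}(\D)=\D$, which says that $H^{-1}(\inter q_i)=\inter p_i$. If $q_i$ is a point, both interiors are empty.
\end{proof}

\subsection{Regularity of the limiting map}\label{section:regularity}
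For a rectifiable curve $\gamma$, put
$$L_n(\gamma)=\int_\gamma\rho_n\,ds+\sum_{i\leq n:\,p_{i,n}\cap|\gamma|\neq\emptyset}d_i.$$
By Lemma \ref{lemma:length}, $\sigma(H_n(\gamma(a)),H_n(\gamma(b)))\leq L_n(\gamma)$. Since \eqref{eq:gradient} is trivial for constant curves, it follows from the next lemma.

\begin{lemma}[Upper gradient]\label{lemma:gradient}
Almost every non-constant curve $\gamma$ satisfies
$$\liminf_{n\to\infty}L_n(\gamma)\leq\int_\gamma\rho\,ds+\sum_{i:\,p_i\cap|\gamma|\neq\emptyset}d_i.$$
\end{lemma}

\begin{proof}
Choose positive numbers $m_i\to\infty$ with $\sum m_i^2d_i^2<\infty$. Let $r_{i,n}$ be the radius of $p_{i,n}$, and let $2p_{i,n}$ be the concentric closed disk of twice that radius. Summing over the indices $i\leq n$ with $d_i>0$, define
$$\psi_n=\sum_i\frac{m_id_i}{r_{i,n}}\,\chi_{2p_{i,n}}.$$
Let $M$ be the uncentered Hardy--Littlewood maximal operator, which is bounded on $L^2(\sph)$. Since $\Sigma(2p_{i,n})\leq4\Sigma(p_{i,n})$ and the disks $p_{i,n}$ are disjoint,
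\begin{align*}
\|\psi_n\|_2^2=\sum_i\frac{m_id_i}{r_{i,n}}\int_{2p_{i,n}}\psi_n\,d\Sigma
&\leq4\sum_i\frac{m_id_i}{r_{i,n}}\int_{p_{i,n}}M\psi_n\,d\Sigma\\
&\leq4\Big(\pi\sum_im_i^2d_i^2\Big)^{1/2}\|M\psi_n\|_2.
\end{align*}
So $\psi_n$ is bounded in $L^2$, and a subsequence converges weakly to a Borel function $\psi\geq0$. By Lemma \ref{lemma:fuglede}, almost every curve $\gamma$ satisfies, for all $k\in\N$,
\begin{equation}\label{eq:fuglede}
\liminf_{n\to\infty}\int_\gamma(\rho_n+\psi_n/k)\,ds\leq\int_\gamma(\rho+\psi/k)\,ds<\infty.
\end{equation}

Fix such a curve, of length $\ell\in(0,\infty)$, and put $c=\min\{1,\ell/\pi\}$. If $\gamma$ meets $p_{i,n}$, then its length inside $2p_{i,n}$ is at least $\min\{r_{i,n},\ell\}\geq cr_{i,n}$. Given $k$, choose $N$ so that $cm_i\geq k$ for $i>N$. The terms with $i>N$ then contribute at most $k^{-1}\int_\gamma\psi_n\,ds$ to the sum in $L_n(\gamma)$. If $i\leq N$ and $p_i$ misses $|\gamma|$, then so does $p_{i,n}$ for large $n$. Hence, for large $n$,
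$$L_n(\gamma)\leq\int_\gamma(\rho_n+\psi_n/k)\,ds+\sum_{i:\,p_i\cap|\gamma|\neq\emptyset}d_i.$$
Apply \eqref{eq:fuglede} and let $k\to\infty$.
\end{proof}

\begin{lemma}[Conformality]\label{lemma:conformality}
Inequality \eqref{eq:conformal} holds for all Borel sets $E\subset\sph$.
\end{lemma}

\begin{proof}
Let $\varphi\geq0$ be continuous on $\sph$. We use the weak convergence of $\rho_n$, the uniform convergence of $H_n$, and a change of variables to obtain
$$\int(\varphi\circ H)\rho^2\,d\Sigma\leq\liminf_{n\to\infty}\int(\varphi\circ H_n)\rho_n^2\,d\Sigma=\lim_{n\to\infty}\int_{Y_n}\varphi\,d\Sigma=\int_Y\varphi\,d\Sigma.$$
Both sides of \eqref{eq:conformal} are finite Borel measures in $E$, so this suffices.
\end{proof}

\section{Injectivity for cofat packings}\label{section:cofat}

We complete the proof of Theorem \ref{theorem:main} by applying Lemmas \ref{lemma:length_area} and \ref{lemma:separation} to the inverse maps $F_n=H_n^{-1}$.

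\begin{theorem}
If $Y$ is cofat, then the map $H$ constructed above is a homeomorphism.
\end{theorem}

\begin{proof}
It suffices to show that $H^{-1}(w)$ is a single point for each $w\notin\bigcup_i\inter q_i$. Indeed, $H$ is then injective on each circle $\partial p_i$, and by \eqref{eq:radial} on each disk $p_i$. In view of \ref{B}, it is a continuous bijection of $\sph$.

Fix such a point $w$. If $w\in\partial q_j$ for a non-degenerate $q_j$, put $J=\{j\}$ and $U=\sph\setminus q_j$. Otherwise put $J=\emptyset$ and $U=\sph$. For large $n$, the set $F_n(U)$ is a disk or the sphere.

Let $e_n(r)$ be the quantity $e$ of Lemma \ref{lemma:length_area} for $F=F_n$, $K_i=q_i$ ($i\leq n$), $x=w$, and this set $J$. Let $A_r^*$ be the union of $A(w,r)$ with all sets $q_i$, $i\notin J$, that meet it. Each $q_i$ with $i\notin J$ either equals $\{w\}$ or omits $w$, and $d_i\to0$. Therefore $A_r^*$ is compact, and for each $s>0$ it lies in $B(w,s)\setminus\{w\}$ once $r$ is small. Since $\diam(p_{i,n})^2\leq\pi\Sigma(p_{i,n})$, we have $e_n(r)\leq\pi\Sigma(H_n^{-1}(A_r^*))$. By Fatou's lemma and the compactness of $A_r^*$, for small $r$,
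$$\limsup_{n\to\infty}e_n(r)\leq\pi\Sigma(H^{-1}(A_r^*))\leq\pi\Sigma\big(H^{-1}(B(w,s)\setminus\{w\})\big).$$
The last expression tends to $0$ with $s$.

Let $0<\eps<\eps_0$, and fix a path $\beta$ in $U\setminus\{w\}$ that joins two of the points $a_k$. By the preceding estimate and Lemma \ref{lemma:length_area}, we can fix $r<\dist(w,|\beta|)/2$ with the following property. For all large $n$ there is a circle $S=S(w,t)$, $r\leq t\leq2r$, such that $\diam F_n(\alpha)<\eps/2$ for each component $\alpha$ of $S\cap U$.

By \ref{schoenflies}, there is a connected set $V\subset U\cap B(w,r)$ that contains all points of $U$ sufficiently near $w$. The set $S\cap U$ separates $V$ from $|\beta|$ in $U$, and $U$ is homeomorphic to the plane or the sphere. By \ref{newman}, a single component $\alpha$ of $S\cap U$ separates these two connected sets. Lemma \ref{lemma:separation}, applied in $F_n(U)$ with $Z=F_n(\alpha)$, now gives
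$$\diam F_n(V)\leq\eps\quad\text{for all large }n.$$

Let $z\in H^{-1}(w)$. By \ref{B}, $z$ lies in none of the sets $\inter p_i$, so it is the limit of points $z_n\in F_n(U)$. The points $H_n(z_n)\in U$ converge to $w$, so $z_n\in F_n(V)$ for large $n$. It follows that $\diam H^{-1}(w)\leq\eps$. Since $\eps$ can be arbitrarily small, the proof is complete.
\end{proof}

\section{Arbitrary peripheral continua}\label{section:general}

This section is not needed for Theorem \ref{theorem:main}. Given a Sierpi\'nski packing $Y$, let $\pi_Y\colon\sph\to\mathcal E(Y)$ be the quotient map that collapses each $q_i$ to a point. This map is monotone, so preimages of continua are continua. By Moore's theorem \cite{Moo}, the quotient of $\sph$ by an upper semicontinuous decomposition into non-separating continua is a sphere. We may thus identify $\mathcal E(Y)$ with $\sph$.

\begin{theorem}[{\cite[Theorem 1.3]{Nta}}]
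Let $Y=\sph\setminus\bigcup_iq_i$ be any Sierpi\'nski packing with $\sum_i\diam(q_i)^2<\infty$. There are a round packing as in \ref{A}, a continuous monotone surjection $h\colon\sph\to\mathcal E(Y)$ with $h(p_i)=\pi_Y(q_i)$, and a Borel function $\rho\geq0$ in $L^2(\sph)$ with the following properties. For almost every curve $\gamma$, the distance between $\pi_Y^{-1}(h(\gamma(a)))$ and $\pi_Y^{-1}(h(\gamma(b)))$ is at most the right side of \eqref{eq:gradient}. Moreover, \eqref{eq:conformal} holds with $h^{-1}(\pi_Y(E))$ in place of $H^{-1}(E)$.
\end{theorem}

Since $h$ is constant on each $p_i$, it descends to $\mathcal E(X)$, which gives the formulation in \cite{Nta}.

\begin{proof}
Fix distinct $a_1,a_2,a_3\in Y$. For $i\leq n$ choose disjoint sets $q_{i,n}\supset q_i$ that omit these points and lie within distance $2^{-n}$ of $q_i$. We take $q_{i,n}=q_i$ if $q_i$ is a point. Otherwise we take a closed Jordan region bounded by a level curve of a Riemann map of $\sph\setminus q_i$. Define $H_n$, $p_{i,n}$, $p_i$, $\rho$ as in Section \ref{section:setup}, using $q_{i,n}$ in place of $q_i$. Replacing $d_i$ by $\diam q_{i,n}$ changes sums of $d_i$ or $d_i^2$ over indices $i\leq n$ by $O(n2^{-n})$, and $\dist(q_{j,n},q_{k,n})\to\dist(q_j,q_k)$. Hence Lemmas \ref{lemma:circles} and \ref{lemma:gradient} hold with the same proofs, and so does \eqref{eq:outside} when $J(x)=\emptyset$.

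We claim that the maps $h_n=\pi_Y\circ H_n$ are equicontinuous at each point $x$. Let $\eps$ be less than the mutual distances of the points $\pi_Y(a_k)$. For the circle $S$ of Lemma \ref{lemma:circles}, with $r<\eps_0/4$, the set $H_n(S)$ either has diameter less than $\eta$ or lies within distance $\eta+2^{-n}$ of $q_j$. If $\eta$ is small and $n$ is large, then $h_n(S)$ lies in a closed disk $D$ of diameter $\eps$. The set $h_n^{-1}(\mathcal E(Y)\setminus D)$ is connected, misses $S$, and contains a point $a_k$ outside $\br B(x,2r)$. So $h_n(B(x,r))\subset D$, as claimed.

Let $h$ be the uniform limit of a subsequence; we may assume this subsequence was chosen before applying Lemma \ref{lemma:gradient}. The map $h$ is surjective and monotone by Lemma \ref{lemma:monotone}. We have $h(p_i)=\pi_Y(q_i)$, so the disks $p_i$ are disjoint. If $p_i=\{x\}$, then $J(x)=\emptyset$, and \eqref{eq:outside} shows that $q_i$ is a point. The rest of \ref{A} follows as in Lemma \ref{lemma:topology}.

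All limit points of $H_n(z)$ lie in $\pi_Y^{-1}(h(z))$, so Lemmas \ref{lemma:length} and \ref{lemma:gradient} give the inequality for curves. The proof of Lemma \ref{lemma:conformality}, with test functions $\varphi\circ\pi_Y$, gives $\int_{h^{-1}(E')}\rho^2\,d\Sigma\leq\Sigma(\pi_Y^{-1}(E')\cap Y)$ for Borel sets $E'\subset\mathcal E(Y)$. Take $E'=\pi_Y(E)$. This set is Borel because $\pi_Y$ maps $Y$ homeomorphically onto the complement of a countable set, and $\pi_Y^{-1}(E')\cap Y=E\cap Y$.
\end{proof}

\begin{thebibliography}{Ope26}

\bibitem[Boj88]{Boj} B. Bojarski, \textit{Remarks on Sobolev imbedding inequalities}, Complex analysis, Joensuu 1987, Lecture Notes in Math. 1351, Springer, 1988, 52--68.

\bibitem[Bon11]{Bon} M. Bonk, \textit{Uniformization of Sierpi\'nski carpets in the plane}, Invent. Math. 186 (2011), 559--665.

\bibitem[Con95]{Con} J. B. Conway, \textit{Functions of one complex variable II}, Springer, 1995.

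\bibitem[DM25]{DM} C. Doherty and J. Miller, \textit{The square summability of the CLE complementary component diameters}, arXiv:2509.19204.

\bibitem[Fug57]{Fug} B. Fuglede, \textit{Extremal length and functional completion}, Acta Math. 98 (1957), 171--219.

\bibitem[HS93]{HS} Z.-X. He and O. Schramm, \textit{Fixed points, Koebe uniformization and circle packings}, Ann. of Math. 137 (1993), 369--406.

\bibitem[Koe20]{Koe} P. Koebe, \textit{Abhandlungen zur Theorie der konformen Abbildung VI}, Math. Z. 7 (1920), 235--301.

\bibitem[LW19]{LW} F. Luo and T. Wu, \textit{The Koebe conjecture and the Weyl problem for convex surfaces in hyperbolic 3-space}, arXiv:1910.08001.

\bibitem[Moo25]{Moo} R. L. Moore, \textit{Concerning upper semi-continuous collections of continua}, Trans. Amer. Math. Soc. 27 (1925), 416--428.

\bibitem[New51]{New} M. H. A. Newman, \textit{Elements of the topology of plane sets of points}, 2nd ed., Cambridge University Press, 1951.

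\bibitem[Nta23]{Nta} D. Ntalampekos, \textit{Conformal uniformization of planar packings by disk packings}, Adv. Math. 428 (2023); arXiv:2210.00164. Numbering refers to the arXiv version.

\bibitem[Ope26]{Ope} OpenAI, \textit{Koebe's circle-domain conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem[Pom92]{Pom} Ch. Pommerenke, \textit{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[Sch95]{Sch} O. Schramm, \textit{Transboundary extremal length}, J. Anal. Math. 66 (1995), 307--329.

\bibitem[Sie18]{Sie} W. Sierpi\'nski, \textit{Un th\'eor\`eme sur les continus}, T\^ohoku Math. J. 13 (1918), 300--303.

\end{thebibliography}
\end{document}
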